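# Necessary and sufficient conditions for hidden convexity in quadratically constrained quadratic programming and the role of simultaneous diagonalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simultaneous diagonalization (SD) of the Hessians is the classical route from a nonconvex quadratically constrained quadratic programming (QCQP) problem to a second-order cone programming (SOCP) problem. We prove a converse, for any number $m$ of constraints, assuming a definite matrix pencil. The semidefinite relaxation is exact for all linear terms and right-hand sides if and only if every admissible combination of the Hessians is positive semidefinite or has at least $m$ negative eigenvalues. This relaxation can be replaced by an SOCP problem if and only if the Hessians are SD up to a redundant block. Together, these results characterize the Hessians that admit an exact SOCP reformulation. The proofs rest on two general facts. At a global minimizer, some Lagrangian Hessian has at most $m-1$ negative eigenvalues. Every conic relaxation as strong as the semidefinite one yields a simultaneous block diagonalization.

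## 1. Introduction

Ben-Tal and den Hertog [6] showed that a QCQP problem with one constraint becomes an SOCP problem once its two Hessians are simultaneously diagonalizable by congruence. This led Jiang and Li [15] to look for tests of SD, a question raised by Hiriart-Urruty [12]. They settled it for two matrices, and for any number of matrices with a semidefinite pencil. General collections were treated later in [8, 17]. The motivation for these tests is a presumed equivalence between SD and hidden convexity. What has been established is that SD is sufficient, and mainly for one constraint. We ask which Hessians make a QCQP problem hidden convex, and what SD has to do with the answer.

Let $m\ge1$, let $\{1,\dots,m\}$ be the disjoint union of $\mathcal I$ and $\mathcal E$, and consider

$$
\text{(QP)}\qquad v(a,d)=\inf\left\{x^TA_0x+2a_0^Tx\ \middle|\ 
\begin{array}{ll}x^TA_ix+2a_i^Tx\le d_i,& i\in\mathcal I,\\ x^TA_ix+2a_i^Tx= d_i,& i\in\mathcal E\end{array}\right\},
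$$

with $\inf\emptyset=+\infty$. The Hessians $A_0,\dots,A_m$ are fixed, while $a=(a_0,\dots,a_m)$ and $d$ vary. The semidefinite programming (SDP) relaxation replaces $x^TA_ix$ by $\operatorname{tr}(A_iX)$, where $X\succeq xx^T$. We denote its value by $v_{\rm SDP}(a,d)$.

Under a definite pencil, the equality $v=v_{\rm SDP}$ is known in several cases:

i) $m=1$ [19];

ii) $m=2$ and the problem is complex [5];

iii) $A_i=I_k\otimes B_i$ with $k\ge m$ [4, 25, 26];

iv) the constraints are a ball and $m-1$ linear inequalities, and the least eigenvalue of $A_0$ has multiplicity at least $m$ [14] (see [13] for recent work).

Closest in spirit to our first result are the spectral conditions of Matveev [18], which ask the negative spectrum of each combination to be either absent or large. Agrachev's theory [1] and the multiplicity condition of [11] give related results for homogeneous forms. These conditions are sufficient for convexity, but do not characterize it.

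SOCP representations are known for one constraint without SD [16], and whenever the multipliers with a semidefinite Lagrangian Hessian form a polyhedral cone [25]. In the opposite direction, Fawzi [9] and Averkov [3] proved that the full semidefinite cone cannot be represented with smaller blocks.

In this paper we give necessary and sufficient conditions for both exactness and SOCP representability.

1. The SDP relaxation is exact for all $a,d$ if and only if no admissible combination of the Hessians has between $1$ and $m-1$ negative eigenvalues (Theorem 2.5).
2. It can be replaced by an SOCP problem with $n$ three-dimensional cones if and only if the Hessians are SD. It can be replaced by some SOCP problem if and only if they are SD up to a redundant block (Theorem 3.7).
3. An exact SOCP reformulation exists if and only if such a diagonalization exists with every diagonal entry repeated $m$ times (Theorem 4.1).

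To our knowledge, these characterizations are new, as are Theorems 2.4 and 3.3 on which they rest.

Section 2 treats exactness and applies it to trust region subproblems. Section 3 relates conic relaxations to simultaneous diagonalization. Section 4 combines the two and finds, to within one, the block size needed for generic data. Section 5 concludes.

**Notation.** $S^n$ is the space of real symmetric $n\times n$ matrices, and $\operatorname{neg}(A)$ is the number of negative eigenvalues of $A$. We put $q_i(x)=x^TA_ix$ and $q=(q_0,\dots,q_m)$. We also put $f_0(x)=q_0(x)+2a_0^Tx$ and $f_i(x)=q_i(x)+2a_i^Tx-d_i$ for $i\ge1$. Let

$$
\Lambda=\{\lambda\in\mathbb R^{m+1}\mid \lambda_i\ge0,\ i\in\{0\}\cup\mathcal I\},\qquad A(\lambda)=\sum_{i=0}^m\lambda_iA_i,
$$

$$
\Gamma=\{\lambda\in\Lambda\mid A(\lambda)\succeq0\},\qquad \mathcal P=\{A(\lambda)\mid\lambda\in\Gamma\}.
$$

The following assumption is in force throughout. It holds, for instance, if one constraint is a ball.

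**Assumption 1.1.** There is $\lambda^*\in\Lambda$ with $A(\lambda^*)\succ0$.

After a perturbation and a scaling, we may take $\lambda^*\in\operatorname{int}\Lambda$ and $\lambda_0^*=1$. Then $\lambda^*\in\operatorname{int}\Gamma$. The dual of the SDP relaxation is strictly feasible, so conic duality gives

$$
v_{\rm SDP}(a,d)=\sup_{\lambda\in\Gamma,\ \lambda_0=1}\ \inf_x\ \sum_{i=0}^m\lambda_if_i(x).\tag{1.1}
$$

## 2. Hidden convexity for any number of constraints

We first bound the number of negative eigenvalues of the Lagrangian Hessian at a global minimizer. We then derive the exactness condition and apply it.

### 2.1. Exactness condition

We begin with a parity lemma.

**Lemma 2.1.** Let $Q:\mathbb R^m\to\mathbb R^m$ be a homogeneous quadratic map with $Q(z)\ne0$ for $z\ne0$. Let $L:\mathbb R^m\to\mathbb R^m$ be linear and nonsingular. Then $Q(z)+Lz=0$ for some $z\ne0$.

*Proof.* We have $\|Q(z)\|\ge c\|z\|^2$ for some $c>0$. Hence $Q+tL$, $0\le t\le1$, is a proper homotopy, and $Q+L$ has the same Brouwer degree as $Q$. The preimages of a nonzero regular value of $Q$ come in pairs $\pm z$, so this degree is even. If $0$ were the only zero of $Q+L$, the degree would be $\operatorname{sign}\det L=\pm1$. ∎

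**Lemma 2.2.** Let $g:\mathbb R^m\to\mathbb R$ be differentiable, and let $\bar x$ be a global minimizer of $\psi=f_0+g(f_1,\dots,f_m)$. Put $\lambda=(1,\nabla g(f_1(\bar x),\dots,f_m(\bar x)))$. Then $\sum_i\lambda_i\nabla f_i(\bar x)=0$ and $\operatorname{neg}A(\lambda)\le m-1$.

*Proof.* The first assertion says that $\nabla\psi(\bar x)=0$. Put $b_i=\nabla f_i(\bar x)$ and

$$G_i(z)=f_i(\bar x+z)-f_i(\bar x)=b_i^Tz+q_i(z).$$

Since $\sum_i\lambda_ib_i=0$,

$$
G_0(z)+\sum_{i=1}^m\lambda_iG_i(z)=z^TA(\lambda)z.\tag{2.1}
$$

Suppose that $A(\lambda)$ is negative definite on a subspace $W$ of dimension $m$. We apply Lemma 2.1 to $(G_1,\dots,G_m)$ on $W$. To check its hypotheses, let $0\ne z\in W$.

If $q_1(z)=\dots=q_m(z)=0$, then $z^TA(\lambda^*)z=q_0(z)=z^TA(\lambda)z<0$. This contradicts Assumption 1.1.

If $b_1^Tz=\dots=b_m^Tz=0$, then also $b_0^Tz=0$. Thus $G_i(tz)=t^2q_i(z)$ for all $i$, and

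$$\psi(\bar x+tz)=\psi(\bar x)+t^2z^TA(\lambda)z+o(t^2).$$

This contradicts the minimality of $\bar x$.

Lemma 2.1 therefore gives $0\ne z\in W$ with $G_1(z)=\dots=G_m(z)=0$. By (2.1),

$$\psi(\bar x+z)-\psi(\bar x)=G_0(z)=z^TA(\lambda)z<0,$$

which is again a contradiction. ∎

We apply this lemma to the quadratic penalty function. Let $f_i^+=\max(f_i,0)$ for $i\in\mathcal I$ and $f_i^+=f_i$ for $i\in\mathcal E$. For $\rho\ge1$, set

$$\psi_\rho=f_0+\frac\rho2\sum_{i=1}^m(f_i^+)^2 .$$

**Lemma 2.3.** Each $\psi_\rho$ has a global minimizer $x_\rho$, and $\psi_\rho(x_\rho)\to v(a,d)$ as $\rho\to\infty$. If $v(a,d)<\infty$, then the $x_\rho$ are bounded and their limit points solve (QP). Moreover,

$$\lambda^\rho=(1,\rho f_1^+(x_\rho),\dots,\rho f_m^+(x_\rho))$$

lies in $\Lambda$ and satisfies $\sum_i\lambda_i^\rho\nabla f_i(x_\rho)=0$ and $\operatorname{neg}A(\lambda^\rho)\le m-1$.

*Proof.* For $i\ge1$ we have $\frac\rho2(f_i^+)^2\ge\lambda_i^*f_i-\frac12(\lambda_i^*)^2$. Hence all $\psi_\rho$ are bounded below by one coercive function, namely $\sum_i\lambda_i^*f_i$ minus a constant. So $x_\rho$ exists.

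The values $\psi_\rho(x_\rho)$ are nondecreasing in $\rho$ and at most $v(a,d)$. If their limit is infinite, so is $v(a,d)$. If it is finite, the $x_\rho$ are bounded and $f_i^+(x_\rho)\to0$. Every limit point is then feasible, and its objective value is at most that limit. This proves the first two assertions. The last one follows from Lemma 2.2. ∎

The next theorem is known for $m=1$ [19] and for $m=2$ [27, 21]. For general $m$, the usual second-order conditions give only the bound $m$.

**Theorem 2.4.** Let $x^*$ be a global minimizer of (QP). Then there is a nonzero $\lambda\in\Lambda$ such that

$$
\sum_{i=0}^m\lambda_i\nabla f_i(x^*)=0,\qquad \lambda_if_i(x^*)=0\quad(i\ge1),\qquad \operatorname{neg}A(\lambda)\le m-1 .
$$

*Proof.* Add $\varepsilon\|x-x^*\|^2$ to $f_0$, where $\varepsilon>0$. Assumption 1.1 still holds, and $x^*$ is now the unique minimizer. By Lemma 2.3, $x_\rho\to x^*$.

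Let $\lambda^\varepsilon$ be a limit point of $\lambda^\rho/\|\lambda^\rho\|$. It satisfies the first two conditions. Also $\operatorname{neg}(A(\lambda^\varepsilon)+\varepsilon\lambda_0^\varepsilon I)\le m-1$, because the matrices with at most $m-1$ negative eigenvalues form a closed set. Now take a limit point of $\lambda^\varepsilon$ as $\varepsilon\to0$. ∎

The bound is attained by minimizing $-\|x\|^2$ over $\mathbb R^{m-1}$ subject to $x_1=\dots=x_{m-1}=0$ and $\|x\|^2\le1$.

We can now characterize exactness.

**Theorem 2.5.** The following statements are equivalent.

1. For every $a$, the function $d\mapsto v(a,d)$ is convex.
2. $v(a,d)=v_{\rm SDP}(a,d)$ for all $a,d$.
3. For every $\lambda\in\Lambda$, either $A(\lambda)\succeq0$ or $\operatorname{neg}A(\lambda)\ge m$.

If statement 3 fails and $\mathcal E=\emptyset$, then some strictly feasible instance has $v>v_{\rm SDP}$.

*Proof.* The "3 ⇒ 2" part. By Lemma 2.3 and statement 3, $A(\lambda^\rho)\succeq0$. Thus the stationary point $x_\rho$ minimizes $\sum_i\lambda_i^\rho f_i$. By (1.1),

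$$
v_{\rm SDP}\ge\sum_{i=0}^m\lambda^\rho_if_i(x_\rho)=f_0(x_\rho)+\rho\sum_{i=1}^mf_i^+(x_\rho)^2\ge\psi_\rho(x_\rho).
$$

Letting $\rho\to\infty$ gives $v_{\rm SDP}\ge v$. The reverse inequality always holds.

The "2 ⇒ 1" part. By (1.1), $v_{\rm SDP}$ is convex in $d$.

The "1 ⇒ 3" part. Suppose that $\mu\in\Lambda$ and $1\le\operatorname{neg}A(\mu)\le m-1$. In particular $m\ge2$. Let $t>0$ be least with $A(\mu+t\lambda^*)\succeq0$. Then $\mu+t\lambda^*$ lies in $\partial\Gamma\cap\operatorname{int}\Lambda$. The matrix $A(\mu)$ is negative definite on the kernel of $A(\mu+t\lambda^*)$, so this kernel has dimension at most $m-1$.

The boundary points at which a convex set with nonempty interior has a unique supporting hyperplane are dense in its boundary. Choose such a point $\lambda\in\partial\Gamma\cap\operatorname{int}\Lambda$ so close to $\mu+t\lambda^*$ that $Z=\ker A(\lambda)$ has dimension at most $m-1$. Note that $Z\ne\{0\}$, since otherwise $\lambda\in\operatorname{int}\Gamma$.

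Let $\nu$ be the inner normal to $\Gamma$ at $\lambda$, so that $\lambda^T\nu=0$. For $x\in Z$, the functional $\eta\mapsto\eta^Tq(x)$ is nonnegative on $\Gamma$ and vanishes at $\lambda$. Hence

$$q(x)\in\mathbb R\nu\qquad\text{for all }x\in Z.\tag{2.2}$$

Fix $0\ne z\in Z$. Since $\lambda_0>0$ and $m\ge2$, there is $w\in\lambda^\perp\setminus\mathbb R\nu$ with $w_1,\dots,w_m<0$. The quotient $\lambda^\perp/\mathbb R\nu$ has dimension $m-1\ge\dim Z$. We can therefore choose a linear map $T:\mathbb R^n\to\lambda^\perp$ such that

$$Tz=w,\qquad Tx\notin\mathbb R\nu\quad\text{for all }0\ne x\in Z.\tag{2.3}$$

Let $2a_i^T$ be the rows of $T$. Put $F(x)=q(x)+Tx$, $p=q(z)$ and $d=(p_1,\dots,p_m)$. As $p=\frac12(F(z)+F(-z))$, statement 1 implies $v(a,d)\le p_0$. By Lemma 2.3 there is then a feasible $x$ with $F_0(x)\le p_0$. Consequently

$$0\le x^TA(\lambda)x=\lambda^TF(x)\le\lambda^Tp=0 .$$

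Thus $x\in Z$. Since $\lambda_i>0$ for $i\in\{0\}\cup\mathcal I$, we also get $F(x)=p$. By (2.2), $Tx=q(z)-q(x)\in\mathbb R\nu$, and (2.3) gives $x=0$. Hence $p=0$, which contradicts $(\lambda^*)^Tp=z^TA(\lambda^*)z>0$.

This instance has $v(a,d)>p_0\ge v_{\rm SDP}(a,d)$. If $\mathcal E=\emptyset$, then $z$ is strictly feasible because $w_1,\dots,w_m<0$. ∎

*Remark 2.1.* Statement 1 does not refer to any particular relaxation. When statement 3 fails, there are linear terms for which no reformulation can be jointly convex in its variables and in $d$.

*Remark 2.2.* When statement 3 holds, a small perturbation lets us read off a solution from the dual. Replace $A_0$ by $A_0+\varepsilon A(\lambda^*)$ with $\varepsilon>0$, which preserves statement 3. For $\lambda\in\Lambda$ with $\lambda_0=1$, the Lagrangian Hessian becomes $A(\lambda+\varepsilon\lambda^*)$.

If this matrix is semidefinite and singular, subtracting a small multiple of $A(\lambda^*)$ shows that its nullity is at least $m$. Such $\lambda$ form a semialgebraic set of dimension at most $m-1$. For the Lagrangian to be bounded below, $\sum_i\lambda_ia_i$ must lie in the range of the Hessian, which has dimension at most $n-m$. This confines $a_0$ to a set of dimension at most $n-1$. For almost every $a_0$, therefore, any optimal multiplier has a definite Hessian, and the unique minimizer of its Lagrangian solves the perturbed problem.

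### 2.2. Applications to the trust region subproblem and its variants

Theorem 2.5 contains cases i)–iv) of Section 1. For $m=1$, statement 3 is vacuous. In a complex problem written in real form, all eigenvalues have even multiplicity, which covers $m=2$. If $A_i=I_k\otimes B_i$, all multiplicities are divisible by $k$.

For a ball and $m-1$ linear constraints we have $A(\lambda)=\lambda_0A_0+\lambda_1I$. The relaxation is thus exact for all data if and only if $A_0\succeq0$ or the least eigenvalue of $A_0$ has multiplicity at least $m$. For nonconvex problems, the dimension condition in iv) is therefore also necessary.

The Celis–Dennis–Tapia (CDT) problem has $m=2$, $\mathcal E=\emptyset$, $A_1=I$ and $A_2\succeq0$. Its relaxation is exact for all data if and only if $A_0+\lambda_1I+\lambda_2A_2$ never has exactly one negative eigenvalue for $\lambda_1,\lambda_2\ge0$.

Repeated blocks are not needed, as the next example shows.

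**Example 1.** Let $S_1,\dots,S_8\in S^{16}$ be anticommuting matrices with $S_i^2=I$. They exist and generate all $16\times16$ matrices, since the corresponding Clifford algebra is $\mathbb R^{16\times16}$. Take $A_0=I$ and $A_i=S_i$. The eigenvalues of $A(\lambda)$ are $\lambda_0\pm(\lambda_1^2+\dots+\lambda_8^2)^{1/2}$, each of multiplicity $8=m$. So the relaxation is exact for all data. However, no congruence brings the Hessians to the form $I_k\otimes B_i$ with $k>1$.

## 3. Simultaneous diagonalization and conic relaxations

A *relaxation* is a convex set $C\subseteq\mathbb R^n\times\mathbb R^{m+1}$ that contains $(x,q(x))$ for every $x$. Its value $v_C(a,d)$ is obtained from (QP) by replacing each $q_i(x)$ with $u_i$ and requiring $(x,u)\in C$. We call $C$ *conic with block sizes* $k_1,\dots,k_N\ge2$ if

$$
C=\{(x,u)\mid \exists\,y:\ L_j(x,u,y)\succeq0,\ j=1,\dots,N,\ \ \ell(x,u,y)\ge0\}.
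$$

Here $L_j$ is an affine map into $S^{k_j}$, and $\ell$ is an affine map with any finite number of components.

A block of size 2 is a three-dimensional second-order cone, and every second-order cone can be expressed by such cones. An *SOCP relaxation* is thus a conic relaxation with all $k_j=2$. The SOCP problems in [6, 15] have this form.

If $X=xx^T+\sum_{l=1}^nz_lz_l^T$, then $(x,(\operatorname{tr}A_iX)_i)$ is the average of the $2n$ points $(x',q(x'))$ with $x'=x\pm\sqrt n\,z_l$. Hence every relaxation satisfies

$$v_C\le v_{\rm SDP}\le v.\tag{3.1}$$

We call $C$ *tight* if $v_C=v_{\rm SDP}$ for all $a,d$, and *exact* if $v_C=v$ for all $a,d$.

**Lemma 3.1.** A relaxation $C$ is tight if and only if

$$\lambda^T(u-q(x))\ge0\qquad\text{for all }(x,u)\in C,\ \lambda\in\Gamma.\tag{3.2}$$

Moreover, (3.2) already follows if $v_C=v_{\rm SDP}$ for all $a_0,d$ and one choice of $a_1,\dots,a_m$.

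*Proof.* The "⇐" part. Let $(x,u)$ be feasible for the relaxed problem, and let $\lambda\in\Gamma$ with $\lambda_0=1$. Then

$$u_0+2a_0^Tx\ge u_0+2a_0^Tx+\sum_{i=1}^m\lambda_i(u_i+2a_i^Tx-d_i)\ge\sum_{i=0}^m\lambda_if_i(x).$$

Thus $v_C\ge v_{\rm SDP}$ by (1.1).

The "⇒" part. Fix $a_1,\dots,a_m$, a point $(\bar x,\bar u)\in C$, and $\lambda\in\Gamma$ with $\lambda_0=1$. Put

$$d_i=\bar u_i+2a_i^T\bar x,\qquad a_0=-A(\lambda)\bar x-\sum_{i\ge1}\lambda_ia_i.$$

Then $(\bar x,\bar u)$ is feasible, and $\bar x$ minimizes $\sum_i\lambda_if_i$. Therefore

$$\bar u_0+2a_0^T\bar x\ge v_C=v_{\rm SDP}\ge\sum_i\lambda_if_i(\bar x),$$

which is (3.2). The case $\lambda_0>0$ follows by scaling. For $\lambda_0=0$, use $\lambda+\varepsilon\lambda^*$ and let $\varepsilon\to0$. ∎

The negative results below therefore hold even if $C$ is allowed to depend on $a_1,\dots,a_m$. The next lemma is a standard consequence of conic duality; compare [10].

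**Lemma 3.2.** Let $\Omega=\{\omega\mid L_j(\omega)\succeq0\text{ for all }j\}$ be nonempty, where the $L_j$ are finitely many affine maps. If an affine function $h$ is nonnegative on $\Omega$, then

$$h=c+\sum_j\operatorname{tr}(B_jL_j)\quad\text{on }\Omega$$

for some $c\ge0$ and $B_j\succeq0$.

*Proof.* Let $\bar\omega$ be a relative interior point of $\Omega$. The kernel of $L_j(\bar\omega)$ lies in the kernel of $L_j(\omega)$ for all $\omega\in\Omega$, and hence for all $\omega$ in the affine hull of $\Omega$. On this hull, restrict each $L_j$ to the range of $L_j(\bar\omega)$. The restricted system defines $\Omega$ and is strictly feasible. Strong duality with dual attainment gives $c$ and the $B_j$, which we extend by zero. ∎

We now show that every tight conic relaxation can be put into one normal form without changing its block sizes. The idea of examining a representation at a generic smooth point comes from Scheiderer [23].

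**Theorem 3.3.** A tight conic relaxation with block sizes $k_1,\dots,k_N$ exists if and only if there are integers $r_j,s_j\ge1$ with $r_j+s_j=k_j$ and linear maps $M_j:\mathbb R^n\to\mathbb R^{s_j\times r_j}$ with the following property. For every $A\in\mathcal P$ there are $B_j\succeq0$ in $S^{s_j}$ such that

$$
x^TAx=\sum_{j=1}^N\operatorname{tr}\big(M_j(x)^TB_jM_j(x)\big)\qquad\text{for all }x.\tag{3.3}
$$

*Proof.* The "⇐" part. Let $\Psi_j:S^n\to S^{s_j}$ be the linear map with $\Psi_j(xx^T)=M_j(x)M_j(x)^T$. Let $C$ consist of the pairs $(x,u)$ for which some $X\in S^n$ satisfies

$$
u_i=\operatorname{tr}(A_iX)\quad(0\le i\le m),\qquad
\begin{pmatrix}I_{r_j}&M_j(x)^T\\ M_j(x)&\Psi_j(X)\end{pmatrix}\succeq0\quad(1\le j\le N).
$$

Taking $X=xx^T$ shows that $C$ is a relaxation. By Schur complements, the matrix inequalities say that $\Psi_j(X-xx^T)\succeq0$. For $\lambda\in\Gamma$, identity (3.3) with $A=A(\lambda)$ gives

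$$\lambda^T(u-q(x))=\operatorname{tr}\big(A(X-xx^T)\big)=\sum_j\operatorname{tr}\big(B_j\Psi_j(X-xx^T)\big)\ge0.$$

So $C$ is tight by Lemma 3.1.

The "⇒" part. Treat the components of $\ell$ as additional blocks of size 1. We use two facts about semialgebraic maps [7]: a surjection has a semialgebraic section, and a map on an open set is differentiable on a dense open subset.

Choose a semialgebraic map $y(x)$ such that

$$Y_j(x)=L_j(x,q(x),y(x))\succeq0\qquad\text{for all }x\text{ and }j.$$

On some nonempty open set, every $Y_j$ has a constant rank $r_j$. On this set, choose semialgebraic maps $R_j(x)\in\mathbb R^{k_j\times r_j}$ with $Y_j=R_jR_j^T$. Fix a point $\bar x$ at which all $R_j$ are differentiable.

Put $s_j=k_j-r_j$, and let the columns of $U_j\in\mathbb R^{k_j\times s_j}$ be an orthonormal basis of $\ker R_j(\bar x)^T$. Define

$$M_j(z)=U_j^T\,DR_j(\bar x)[z].$$

None of these choices depends on the matrix $A$ considered next.

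Let $A=A(\lambda)$ with $\lambda\in\Gamma$, and put

$$h(x,u)=\lambda^Tu-2\bar x^TAx+\bar x^TA\bar x.$$

By (3.2), $h\ge(x-\bar x)^TA(x-\bar x)\ge0$ on $C$. Apply Lemma 3.2 to $h$ and evaluate at $(x,q(x),y(x))$. For $x$ near $\bar x$ we obtain

$$
(x-\bar x)^TA(x-\bar x)=c+\sum_j\operatorname{tr}\big(R_j(x)^T\hat B_jR_j(x)\big),\qquad c\ge0,\ \hat B_j\succeq0 .
$$

At $x=\bar x$ this gives $c=0$ and $\hat B_jR_j(\bar x)=0$. Hence $\hat B_j=U_jB_jU_j^T$ with $B_j\succeq0$.

Since $U_j^TR_j(\bar x)=0$, we have $U_j^TR_j(\bar x+tz)=tM_j(z)+o(t)$. Substituting $x=\bar x+tz$, dividing by $t^2$ and letting $t\to0$ yields (3.3).

Blocks with $r_j=0$ or $s_j=0$ contribute nothing, and these include all blocks of size 1. For such a block with $k_j\ge2$, take $r_j=1$, $s_j=k_j-1$ and $M_j=0$. ∎

**Corollary 3.4.** A tight conic relaxation with blocks of size at most $k$ exists if and only if there are finitely many matrices $V_1,\dots,V_N$, each with at most $k-1$ columns, such that every $A\in\mathcal P$ has the form

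$$A=V\operatorname{diag}(B_1,\dots,B_N)V^T,\qquad V=(V_1\ \cdots\ V_N),\quad B_j\succeq0.$$

*Proof.* Each column of a map $M_j(x)$ in (3.3) has the form $V'^Tx$, where $V'$ has $s_j\le k-1$ columns. Take all these matrices $V'$. Conversely, take $r_j=1$ and $M_j(x)=V_j^Tx$. ∎

Small blocks are thus available exactly when $\mathcal P$ is simultaneously block diagonalizable by a rectangular congruence. If $\mathcal P$ contains all semidefinite matrices, the rank-one matrices force some $V_j$ to have rank $n$. This recovers the theorems of Fawzi [9] and Averkov [3] on the semidefinite cone.

For blocks of size 2 the condition can be made explicit.

**Definition 3.5.** The Hessians are *$k$-fold SD up to a redundant block* if there is a nonsingular $P$ such that

$$P^TA_iP=\operatorname{diag}(\alpha_{i1}I_k,\dots,\alpha_{ip}I_k,A_i'),\qquad i=0,\dots,m,$$

and $\sum_i\lambda_iA_i'\succeq0$ whenever $\lambda\in\Lambda$ and $\sum_i\lambda_i\alpha_{il}\ge0$ for $l=1,\dots,p$. We allow $p=0$, and the last block may be absent.

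For $k=1$, the following lemma is essentially Ramana's description of polyhedral spectrahedra [22].

**Lemma 3.6.** The Hessians are $k$-fold SD up to a redundant block if and only if $\Gamma$ is polyhedral and $\operatorname{neg}A(\lambda)\ge k$ for all $\lambda\in\Lambda\setminus\Gamma$.

*Proof.* The "⇒" part. The cone $\Gamma$ is cut out of $\Lambda$ by the $p$ inequalities $\sum_i\lambda_i\alpha_{il}\ge0$. Violating one of them produces $k$ negative eigenvalues.

The "⇐" part. After a congruence, assume that $A(\lambda^*)=I$. Let $\Phi_1,\dots,\Phi_p$ be the facets of $\Gamma$ that meet $\operatorname{int}\Lambda$. Let $\alpha_l\in\mathbb R^{m+1}$ be normal to $\Phi_l$, scaled so that $\alpha_l^T\lambda^*=1$. The other facets lie in bounding hyperplanes of $\Lambda$, so

$$\Gamma=\{\lambda\in\Lambda\mid\alpha_l^T\lambda\ge0,\ l=1,\dots,p\}.\tag{3.4}$$

Take $\lambda\in\operatorname{int}\Lambda$ in the relative interior of $\Phi_l$. Then $Z_l=\ker A(\lambda)$ is nonzero. For small $\varepsilon>0$, the matrix $A(\lambda-\varepsilon\lambda^*)=A(\lambda)-\varepsilon I$ has exactly $\dim Z_l$ negative eigenvalues. Hence $\dim Z_l\ge k$.

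Let $z\in Z_l$. The linear function $\mu\mapsto z^TA(\mu)z$ is nonnegative on $\Phi_l$ and vanishes at a relative interior point. It therefore vanishes on $\Phi_l$. By semidefiniteness, $A(\mu)z=0$ on $\Phi_l$, and thus on the hyperplane $\alpha_l^\perp$. Every $\mu$ differs from $(\alpha_l^T\mu)\lambda^*$ by a vector in this hyperplane. So

$$A(\mu)z=(\alpha_l^T\mu)z\qquad\text{for all }\mu\in\mathbb R^{m+1}.$$

The $Z_l$ thus consist of common eigenvectors. They are mutually orthogonal because the $\alpha_l$ are distinct. Choose $k$ orthonormal vectors in each $Z_l$, and complete them to an orthonormal basis. This gives the required form, and (3.4) shows that the last block is redundant. ∎

**Theorem 3.7.**

1. Every tight SOCP relaxation has at least $n$ three-dimensional cones. One with exactly $n$ such cones exists if and only if $A_0,\dots,A_m$ are SD.
2. A tight SOCP relaxation exists if and only if $\Gamma$ is polyhedral. Equivalently, the Hessians are 1-fold SD up to a redundant block.

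*Proof.* When $k_j=2$ we have $r_j=s_j=1$. By Theorem 3.3, a tight relaxation with $N$ three-dimensional cones exists if and only if

$$\mathcal P\subseteq K:=\operatorname{cone}(g_1g_1^T,\dots,g_Ng_N^T)\quad\text{for some }g_1,\dots,g_N\in\mathbb R^n.\tag{3.5}$$

Suppose that (3.5) holds. Since $A(\lambda^*)\succ0$, the $g_j$ span $\mathbb R^n$, so $N\ge n$. If $N=n$, then $V=(g_1\ \cdots\ g_n)$ is nonsingular and $V^{-1}AV^{-T}$ is diagonal for all $A\in\mathcal P$. As $\Gamma$ has nonempty interior, the span of $\mathcal P$ contains every $A_i$. So the Hessians are SD. Conversely, if all $P^TA_iP$ are diagonal, the columns of $P^{-T}$ satisfy (3.5). This proves statement 1.

If (3.5) holds, then $\Gamma=\{\lambda\in\Lambda\mid A(\lambda)\in K\}$ is polyhedral. Conversely, let $\gamma^1,\dots,\gamma^t$ generate $\Gamma$. As in [25], consider the convex quadratic inequalities

$$x^TA(\gamma^j)x\le(\gamma^j)^Tu,\qquad j=1,\dots,t.\tag{3.6}$$

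They define an SOCP relaxation, which is tight by Lemma 3.1. Lemma 3.6 with $k=1$ completes the proof. ∎

## 4. Applications to quadratically constrained quadratic programming

Combining the two previous sections gives the precise form of the equivalence between SD and hidden convexity.

**Theorem 4.1.** Problem (QP) has an exact SOCP relaxation if and only if its Hessians are $m$-fold SD up to a redundant block. In that case (3.6) is exact.

*Proof.* By (3.1), a relaxation is exact if and only if it is tight and $v=v_{\rm SDP}$ for all $a,d$. By Theorems 3.7 and 2.5, an exact SOCP relaxation therefore exists if and only if $\Gamma$ is polyhedral and $\operatorname{neg}A(\lambda)\ge m$ on $\Lambda\setminus\Gamma$. Apply Lemma 3.6 with $k=m$. ∎

The proof of Lemma 3.6 gives a finite test. Normalize so that $A(\lambda^*)=I$. Find the common eigenspaces of dimension at least $m$, together with their vectors $\alpha_l$ of eigenvalues. An exact SOCP relaxation exists if and only if $A(\gamma)\succeq0$ for every generator $\gamma$ of the cone $\{\lambda\in\Lambda\mid\alpha_l^T\lambda\ge0\text{ for all }l\}$.

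The redundant block cannot be omitted from the statement.

**Example 2.** Let $m=2$ and $\mathcal E=\emptyset$, and take

$$A_0=\operatorname{diag}\left(-I_2,\begin{pmatrix}1&1\\1&1\end{pmatrix}\right),\qquad A_1=I_4,\qquad A_2=\operatorname{diag}(1,1,1,2).$$

These matrices are not SD, since $A_1=I$ while $A_0$ and $A_2$ do not commute. Their lower blocks are semidefinite, so they are 2-fold SD up to a redundant block. This nonconvex CDT problem therefore has an exact SOCP reformulation.

Such examples are exceptional. Below, "almost all" refers to Lebesgue measure on the tuples of Hessians that satisfy Assumption 1.1.

**Corollary 4.2.** Suppose that there is no $z\ne0$ for which $A_0z,\dots,A_mz$ lie on one line through the origin. Then a tight SOCP relaxation exists if and only if $\Gamma=\Lambda$, that is, if and only if the objective and constraints are already convex. The hypothesis holds for almost all Hessians when $m,n\ge2$.

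*Proof.* If $p\ge1$ in Definition 3.5, the first column of $P$ is such a vector $z$. So $p=0$, which means that $\Gamma=\Lambda$. The first assertion now follows from Theorem 3.7.

For fixed $z$, the condition $\operatorname{rank}(A_0z\ \cdots\ A_mz)\le1$ has codimension $m(n-1)$. The directions $z$ form a family of dimension $n-1<m(n-1)$. This proves the second assertion. ∎

For the CDT problem, Theorem 3.7 says that $n$ cones suffice exactly when $A_0$ and $A_2$ commute. This is the converse of the observation in [15]. If $A_0$ and $A_2$ have no common eigenvector, no number of cones suffices unless $A_0\succeq0$.

When SOCP is impossible, the large semidefinite block can still be replaced by blocks whose size does not depend on $n$. Let $r_m$ be the largest integer $r$ with $r(r+1)/2\le m$, a number familiar from rank bounds for SDP [2, 20]. For a related SOCP result on smooth cones, see [24].

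**Theorem 4.3.** Let $n>r_m$.

1. If every nonzero $A\in\mathcal P$ has nullity at most $r<n$, there is a tight conic relaxation with blocks of size at most $r+2$. For almost all Hessians this applies with $r=r_m$.
2. For a nonempty open set of Hessians, every tight conic relaxation has a block of size at least $r_m+1$.

*Proof.* We first prove statement 1. Let $\bar A\in\mathcal P$ have trace 1. After permuting coordinates, its leading principal submatrix $\bar H$ of order $n-r$ is definite. Choose finitely many vectors $g_j$ such that $\bar H$ is an interior point of $\operatorname{cone}(g_jg_j^T)$.

Every $A\in\mathcal P$ near $\bar A$ can be written as

$$
A=\begin{pmatrix}H&E\\E^T&D\end{pmatrix}
=\sum_j\beta_j\begin{pmatrix}g_j\\E^TH^{-1}g_j\end{pmatrix}\begin{pmatrix}g_j\\E^TH^{-1}g_j\end{pmatrix}^T+\begin{pmatrix}0&0\\0&D-E^TH^{-1}E\end{pmatrix},
$$

where $H=\sum_j\beta_jg_jg_j^T$ and $\beta_j\ge0$. Each term is semidefinite. Its range lies in one of the fixed subspaces $\mathbb Rg_j\oplus\mathbb R^r$, which have dimension $r+1$. Finitely many such neighborhoods cover the compact set $\{A\in\mathcal P\mid\operatorname{tr}A=1\}$, so Corollary 3.4 applies.

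The matrices of nullity greater than $r_m$ have codimension $(r_m+1)(r_m+2)/2>m$. The directions $\lambda$ form a family of dimension $m$. Hence, for almost all Hessians, no $A(\lambda)$ with $\lambda\ne0$ has nullity greater than $r_m$.

For statement 2, put $r=r_m$. Choose $A_1,\dots,A_m$ whose trailing $r\times r$ blocks span $S^r$. Choose $A_0$ so that $A(1,\dots,1)=\operatorname{diag}(I_{n-r},0_r)$. As a function of $\lambda$, the Schur complement of the leading block vanishes at $(1,\dots,1)$ and has a surjective derivative there.

By the implicit function theorem, for all nearby Hessians the same holds at some $\lambda\in\operatorname{int}\Lambda$. Then $A(\lambda)\succeq0$ has a kernel $Z$ of dimension $r$. The derivative of the Schur complement at $\lambda$ is the restriction map $\mu\mapsto A(\mu)|_Z$, which is therefore onto the quadratic forms on $Z$.

Given a definite form $G$ on $Z$, choose $\mu$ with $A(\mu)|_Z=G$. For small $\varepsilon>0$, the matrix $A(\lambda+\varepsilon\mu)$ is a definite member of $\mathcal P$ that restricts to $\varepsilon G$. In particular, Assumption 1.1 holds.

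Suppose that blocks of size at most $r$ were enough. By Corollary 3.4, every such $G$ would be a sum of semidefinite matrices with ranges in finitely many fixed proper subspaces of $Z$. These sums form a closed cone, so the same would hold for $zz^T$ for every $z\in Z$. This is impossible when $z$ lies outside those subspaces. ∎

For $m=2$ we have $r_m=1$. By Corollary 4.2 and Theorem 4.3, the least block size for almost all nonconvex problems with two constraints and $n\ge2$ is exactly 3.

## 5. Conclusion

Under a definite pencil, we have characterized the Hessians for which a QCQP problem is hidden convex for all linear terms and right-hand sides. Exactness of the SDP relaxation is decided by the number of negative eigenvalues in the pencil. The existence of an equally strong SOCP problem is decided by SD up to a redundant block. Both hold exactly when this diagonalization is $m$-fold.

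These results concern relaxations whose conic part is independent of $a_0$ and $d$. They do not exclude cuts tailored to one instance, and Theorem 4.3 does not bound the number of blocks. Removing Assumption 1.1 and finding the least number of blocks are natural next questions.
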